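\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}

\title{Locally Planar Graphs Are Nonrepetitively 640-Colourable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex colouring is \emph{nonrepetitive} if the colours along a path never form one word written twice. Dujmovi\'c, Esperet, Joret, Walczak and Wood (2020) proved that 768 colours suffice for planar graphs. We show that 640 colours suffice for every graph embedded in any surface, provided that its non-contractible cycles are long enough in terms of the genus. We also show that, with a larger absolute number of colours, polylogarithmic length is enough, while logarithmic length is necessary.
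\end{abstract}

\section{Introduction}

Let $\phi$ be a vertex colouring of a graph $G$. A sequence of vertices $v_1,\dots,v_{2k}$ is \emph{repetitive} if $\phi(v_i)=\phi(v_{i+k})$ for $1\le i\le k$. The colouring is \emph{nonrepetitive} if $G$ has no repetitive path, and $\pi(G)$ denotes the least number of colours in such a colouring.

Thue \cite{Thue} showed that three colours suffice for paths. Alon, Grytczuk, Ha{\l}uszczak and Riordan \cite{AGHR} began the study of general graphs, and asked whether $\pi$ is bounded on planar graphs. Following a bound for graphs of given treewidth \cite{KP} and a logarithmic bound for planar graphs \cite{DFJW}, the question was settled by Dujmovi\'c, Esperet, Joret, Walczak and Wood \cite{DEJWW}. They proved that $\pi(G)\le 768$ if $G$ is planar, and that $\pi(G)\le 256\max\{2g,3\}$ if $G$ has Euler genus $g$. See \cite{Wood} for a survey.

Complete graphs show that some dependence on $g$ is unavoidable. For several colouring problems, however, this dependence is caused only by short non-contractible cycles. The \emph{edge-width} of an embedded graph is the minimum length of a non-contractible cycle, or $\infty$ if there is none. Graphs of large edge-width are called \emph{locally planar}. Thomassen \cite{Thomassen} proved that locally planar graphs are 5-colourable, and bounds independent of the genus are also known for their star and acyclic chromatic numbers \cite{KM,PSV}. A star colouring excludes the repetitive paths on at most four vertices. The difficulty with nonrepetitive colouring is that a repetitive path can be far longer than the edge-width.

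We extend the planar theorem of \cite{DEJWW} to locally planar graphs on every surface, with fewer colours.

\begin{theorem}\label{main}
For every $g\ge0$ there is an integer $w=2^{O(g)}$ such that every graph $G$ embedded in a surface of Euler genus at most $g$ with edge-width at least $w$ has $\pi(G)\le 640$.
\end{theorem}

On the sphere the hypothesis always holds, and there the proof uses only 512 colours. If we ask only for an absolute bound, then a much smaller edge-width is enough. Logarithms are binary.

\begin{theorem}\label{polylog}
There is a constant $c$ such that, for every $g\ge2$, every graph $G$ embedded in a surface of Euler genus at most $g$ with edge-width at least $c(\log g)^c$ has $\pi(G)\le c$.
\end{theorem}

Both theorems have consequences with no hypothesis on the edge-width.

\begin{corollary}\label{deletion}
Every graph $G$ of Euler genus at most $g$, where $g\ge 2$, has a set $A$ of $2^{O(g)}$ vertices with $\pi(G-A)\le640$, and a set $A'$ of at most $2cg(\log g)^c$ vertices with $\pi(G-A')\le c$.
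\end{corollary}

The edge-width in Theorem~\ref{polylog} is best possible up to the exponent. Indeed, for fixed $c$ there are graphs with girth at least $k$, chromatic number greater than $c$, and $2^{O(k)}$ edges \cite{Erdos}. Their Euler genus is $2^{O(k)}$, so edge-width $\Omega(\log g)$ is necessary. We have not been able to decide whether $O(\log g)$ suffices. We also do not claim that 640 is close to optimal.

Section~\ref{tools} collects the tools. Section~\ref{planar} colours planar graphs in a way that leaves 48 colours free on a prescribed boundary. Section~\ref{surfaces} uses these colours on a subgraph that cuts the surface into discs, which proves Theorem~\ref{main}. The main idea there is to deform a breadth-first layering so that the topology of the surface appears one loop at a time. Section~\ref{short} proves Theorem~\ref{polylog} and Corollary~\ref{deletion}.

\section{Tools}\label{tools}

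\subsection{Strongly Nonrepetitive Colourings}

In a \emph{lazy walk}, consecutive vertices are equal or adjacent. A \emph{collision} in a lazy walk $v_1,\dots,v_{2k}$ is an index $i\le k$ with $v_i=v_{i+k}$. Following \cite{DEJWW}, a colouring is \emph{strongly nonrepetitive} if every repetitive lazy walk has a collision, and $\pi^*(G)$ is the least number of colours in such a colouring. Such a colouring is proper, and $\pi(G)\le\pi^*(G)$. All our bounds are proved for $\pi^*$.

\subsection{Layerings}

A \emph{height function} is a map $\ell\colon V(G)\to\{0,1,2,\dots\}$ whose values on adjacent vertices differ by at most 1. Its fibres are the \emph{layers}. A lazy walk $v_1,\dots,v_{2k}$ is \emph{aligned} if $\ell(v_i)=\ell(v_{i+k})$ for all $i\le k$.

\begin{lemma}[\cite{KP}]\label{word}
For every $N$, the path $0,1,\dots,N$ has a colouring $\sigma$ with colours $0,1,2,3$ such that every repetitive lazy walk $a_1,\dots,a_{2k}$ satisfies $a_i=a_{i+k}$ for all $i\le k$.
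\end{lemma}

We always take $N$ large enough for the graph at hand. If the colour of each vertex $v$ determines $\sigma(\ell(v))$, then every repetitive lazy walk is aligned.

The walks $(i,i+1)$ and $(i-1,i,i+1,i)$ show that any three consecutive values of $\sigma$ are distinct. Hence any six consecutive values include 0, since otherwise they would read $abcabc$.

\subsection{Treewidth and Strong Products}

The \emph{strong product} $A\boxtimes B$ has vertex set $V(A)\times V(B)$. Two distinct vertices are adjacent if they are equal or adjacent in each coordinate.

\begin{lemma}[\cite{DEJWW}]\label{tw}
If $H$ has treewidth at most $k$, then $\pi^*(H\boxtimes K_n)\le 4^kn$ for all $n\ge1$.
\end{lemma}

The next two results are needed only in Section~\ref{short}.

\begin{theorem}[\cite{DJMMUW}]\label{product}
Every planar graph is contained in $H\boxtimes P$, where $H$ has treewidth at most $11$ and $P$ is a path. Every graph $G$ of Euler genus at most $g$ has a height function and a set $X$, with at most $2g$ vertices in each layer, such that $G-X$ is planar.
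\end{theorem}

\begin{lemma}[\cite{RS}]\label{separator}
If $H$ has treewidth at most $k$ and $Z\subseteq V(H)$, then after deleting at most $k+1$ vertices, the rest of $H$ splits into three possibly empty sets with no edges between them, each containing at most $|Z|/2$ vertices of $Z$.
\end{lemma}

\subsection{Surfaces}

We refer to \cite{MT} for embedded graphs. All homotopies fix the ends of a walk. A closed walk shorter than the edge-width is null-homotopic, since every cycle formed by its edges is contractible. For a subgraph $X$, a walk with both ends in $X$ is \emph{$X$-trivial} if it is homotopic to a walk in $X$.

\section{Planar Graphs}\label{planar}

Let $C$ be a connected induced subgraph of $G$. The \emph{rim} of $C$ is the set of its vertices with a neighbour outside $C$. Let $C^+$ be obtained from $C$ by adding a new vertex adjacent to the rim. The following lemma adapts the tripod construction of \cite{DJMMUW}. We stop that construction once it covers the rim, and record that only one leg of each tripod meets the rim.

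\begin{lemma}\label{shell}
Let $G$ have a height function. Suppose that $C^+$ is planar and that every vertex of $C$ has a lower neighbour in $G$. Then there are a set $S\subseteq V(C)$ containing the rim, a graph $H$ of treewidth at most $2$, and a map $f\colon S\to V(H)\times\{1,2,3\}$ such that:
\begin{enumerate}
\item[(a)] $f$ is injective on each layer, and maps the rim into $V(H)\times\{1\}$;
\item[(b)] if $x,y\in S$ are joined by a path in $C$ with no internal vertex in $S$, then $f(x)$ and $f(y)$ are equal or adjacent in $H\boxtimes K_3$;
\item[(c)] $D^+$ is planar for every component $D$ of $C-S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $|V(C)|\ge3$. Let $r$ be the new vertex of $C^+$. Form a spanning tree $T$ of $C^+$ by joining each rim vertex to $r$, and each other vertex of $C$ to a lower neighbour. Extend $C^+$ to a plane triangulation with outer face $rab$. We call the vertices of $H$ \emph{nodes}. Start with $S=\{a,b\}$ and two adjacent nodes $z_a,z_b$, and let $f(a)=(z_a,1)$ and $f(b)=(z_b,1)$.

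We process discs recursively, starting with the disc bounded by $rab$. Each disc to be processed has no vertex of $S$ in its interior. Its boundary is a cycle $F$ through $r$, and $F-r$ splits into two non-empty paths $A_2,A_3$. The vertices of each $A_i$ are assigned to a single node, and these two nodes are equal or adjacent.

Put $A_1=\{r\}$. Give a vertex of the closed disc the label $i$ if its path to $r$ in $T$ first meets $F$ in $A_i$. By Sperner's Lemma, some face $v_1v_2v_3$ in the disc has $v_i$ labelled $i$. Let $Q_i$ be the path in $T$ from $v_i$ towards $r$, stopped at $F$. Add a node $z$ adjacent to the nodes of $A_2$ and $A_3$. Add the vertices of $Q_i-V(F)$ to $S$, and map them to $(z,i)$. They have distinct heights. Rim vertices inside $F$ have label 1, so none is mapped to $(z,2)$ or $(z,3)$.

The face $v_1v_2v_3$ and the paths $Q_i$ leave at most three discs, each with fewer faces than before. Declare the disc between $Q_2$ and $Q_3$ \emph{finished}. Its boundary avoids $r$ and is assigned to a clique of $H$. Each of the other discs is bounded by $r$, a subpath of $A_2$ or $A_3$, and a path assigned to $z$. If the last path is empty, split the other into two. So these discs can be processed in turn.

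Each new node is attached to a clique of size at most 2, so $H$ has treewidth at most 2. At the end, every vertex of $C-S$ is inside a finished disc, and hence is not in the rim. This gives (a). A path as in (b) is an edge of one of the faces $v_1v_2v_3$, or lies in a closed finished disc. This gives (b). Finally, $S\cup\{r\}$ is connected in the triangulation, and contracting it gives (c).
\end{proof}

\begin{lemma}\label{extend}
Let $G$ have a height function, and let $X\subseteq V(G)$. Suppose that every vertex outside $X$ has a lower neighbour, and that $C^+$ is planar for every component $C$ of $G-X$. Then every $48$-colouring of $X$ extends to a $128$-colouring of $G$ with the following property. Every aligned repetitive lazy walk $v_1,\dots,v_{2k}$ without a collision meets $X$, and satisfies $v_i\in X\iff v_{i+k}\in X$ for all $i\le k$.
\end{lemma}

\begin{proof}
Let $S_0=X$. For $i\ge1$, apply Lemma~\ref{shell} to each component of $G-(S_0\cup\dots\cup S_{i-1})$, and let $S_i$ be the union of the sets obtained. Part (c) allows this to continue until $G$ is exhausted. The vertices of $S_i$ have \emph{level} $i$. Each rim is removed at once, so adjacent levels differ by at most 1, and an edge between two levels has a rim vertex as its end of larger level.

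For each graph $H$ that arises, take a strongly nonrepetitive 16-colouring $\psi$ from Lemma~\ref{tw}. If $v$ has level $i\ge1$ and $f(v)=(z,a)$, then give $v$ the colour
\[
(1,\sigma(i),\psi(z))\quad\text{if }a=1,\qquad\qquad (a,\,i\bmod2,\,\psi(z))\quad\text{if }a\in\{2,3\}.
\]
There are $64+64$ such colours. Identify the colours on $X$ with the $16+32$ colours obtained by putting $i=0$. Call a vertex \emph{major} if its colour starts with 1, and \emph{minor} otherwise. The minor neighbours of a minor vertex of level $i$ have level $i$, and its major neighbours have level $i$ or $i+1$.

Let $W=v_1,\dots,v_{2k}$ be an aligned repetitive lazy walk. We claim that $v_p$ and $v_{p+k}$ have the same level for all $p\le k$. If $W$ has no major vertex, then it stays in one level. Otherwise, the levels of its major vertices form a lazy walk that is repetitive under $\sigma$. So the claim holds for major vertices by Lemma~\ref{word}. For a minor $v_p$, choose $q\le k$ nearest to $p$ with $v_q$ major, and let $i$ be the level of $v_q$. Then $v_p$ and $v_{p+k}$ have levels in $\{i-1,i\}$ of the same parity. This proves the claim.

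It remains to find a collision when $W$ avoids $X$. Let $i\ge1$ be the least level on $W$. Then $W$ lies in one component of $G-(S_0\cup\dots\cup S_{i-1})$. By the claim and (b), its vertices of level $i$ project to a $\psi$-repetitive lazy walk in the corresponding graph $H$. So some $v_p$ and $v_{p+k}$ are assigned to the same node. They have the same colour and height, and therefore coincide by (a).
\end{proof}

\begin{corollary}\label{planarbound}
Every planar graph $G$ has $\pi^*(G)\le512$.
\end{corollary}

\begin{proof}
Assume that $G$ is connected. Let $X=\{r\}$ for some vertex $r$, and let $\ell(v)=\dist(r,v)$. Pair the colouring of Lemma~\ref{extend} with $\sigma(\ell(v))$. A repetitive lazy walk without a collision would have $v_i=r=v_{i+k}$ for some $i$, which is absurd.
\end{proof}

\section{Locally Planar Graphs}\label{surfaces}

We now prove Theorem~\ref{main}. Let $G$ be embedded in a surface $\Sigma$ of Euler genus $g\ge1$. Define
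\[
\Delta=108g^2,\qquad \Lambda=4\Delta+1,\qquad M=(6g+1)\Lambda,\qquad t_j=4M\cdot20^{3g-j}\quad(0\le j\le3g).
\]
Suppose that the edge-width is at least $w=t_0+2$. By drawing new paths and cycles of length $w$ through faces, we may assume that $G$ is connected and that all its faces are discs.

\subsection{Choosing the Heights}

For $j=0,1,\dots$ we construct a height function $\ell$, a connected subgraph $X_j$ and an integer $c_j$ such that:
\begin{enumerate}
\item[(A)] every vertex of $X_j$ has height at most $c_j-t_j/4\le c_j-M$;
\item[(B)] every vertex outside $X_j$ has a designated lower neighbour, its \emph{parent};
\item[(C)] every walk with ends in $X_j$ and all heights at most $c_j+t_j/4$ is $X_j$-trivial.
\end{enumerate}
The \emph{stem} $S(v)$ is the path from $v$ to $X_j$ that follows parents. A walk with ends in $X_j$ is homotopic to the concatenation, over its edges $uv$, of the walks $S(u)^{-1}\,uv\,S(v)$.

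To start, let $X_0$ be a single vertex, let $\ell$ be the distance from it, and let $c_0=t_0/4$. Property (C) holds because the relevant walks $S(u)^{-1}\,uv\,S(v)$ have length at most $t_0+1$.

Suppose that step $j$ is complete. If all walks with ends in $X_j$ are $X_j$-trivial, then stop and put $m=j$ and $X=X_j$. Otherwise, let $h$ be the least possible maximum height of a walk with ends in $X_j$ that is not $X_j$-trivial. There is such a walk of maximum height $h$ of the form
\[
E_{j+1}=S(u_1)^{-1}\,u_1u_2\,S(u_2).
\]
Let $X_{j+1}=X_j\cup E_{j+1}$, and write $t=t_{j+1}$. By (C), $h>c_j+5t$. For $i\in\{1,2\}$, let $s_i$ be the vertex of $S(u_i)$ of height $h-t$. Put $c_{j+1}=h-9t/4$, and replace $\ell$ by the height function
\[
\ell'(v)=\min\bigl\{\ell(v),\ h-4t+\dist(v,\{s_1,s_2\})\bigr\}.
\]
A vertex whose height is unchanged keeps its parent. Every other vertex, apart from $s_1$ and $s_2$, takes as its parent a neighbour closer to $\{s_1,s_2\}$.

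\begin{lemma}\label{step}
Properties (A)--(C) hold at step $j+1$, and $E_{j+1}$ has at most six vertices in each layer of $\ell'$.
\end{lemma}

\begin{proof}
Property (B) is immediate. A vertex of $S(u_i)$ of old height $h-y$ is at distance exactly $|y-t|$ from $\{s_1,s_2\}$. Its new height is therefore
\begin{equation}\label{zigzag}
h-3t-y\ \ (y\le t),\qquad h-5t+y\ \ (t\le y\le5t/2),\qquad h-y\ \ (y\ge5t/2).
\end{equation}
This function takes each value at most three times, and is at most $h-5t/2$. This proves (A) and the last assertion.

For (C), we choose a path $Q_v$ from each vertex $v$ with $\ell'(v)\le h-2t$ to $X_{j+1}$. If $\ell(v)\le h-2t$, call $v$ \emph{old} and let $Q_v$ be its old stem. Otherwise call $v$ \emph{new} and let $Q_v$ be a shortest path to $\{s_1,s_2\}$, which has length at most $2t$. When $v\in X_{j+1}$, we choose $Q_v$ inside $X_{j+1}$. It suffices to show that $Q=Q_u^{-1}\,uv\,Q_v$ is $X_{j+1}$-trivial for each edge $uv$ between such vertices.

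If $u$ and $v$ are old, this follows from the minimality of $h$. If both are new, then $Q$ and a subwalk of $E_{j+1}$ form a closed walk of length at most $6t+2<w$, which is null-homotopic. Now let $u$ be old and $v$ new, with $Q_v$ ending at $s_i$. Every old height on $Q_v$ is at most
\[
\tfrac12\bigl((h-2t+1)+(h-t)+2t\bigr)<h.
\]
So $Q$ followed by the old stem of $s_i$ is $X_j$-trivial. That stem lies in $X_{j+1}$, and thus $Q$ is $X_{j+1}$-trivial.
\end{proof}

\begin{lemma}\label{stop}
The construction stops with $1\le m\le\max\{1,3g-3\}$, and every face of $X$ is an open disc.
\end{lemma}

\begin{proof}
Each step attaches a forest and one further edge $u_1u_2$. So $X_j$ is a tree together with $j$ edges. Contracting the tree leaves $j$ loops at one vertex, none of which lies in the subgroup of $\pi_1(\Sigma)$ generated by the earlier ones. If $j\ge2$, every face that is a disc therefore has length at least 3. The other faces have non-positive Euler characteristic. Hence $2-g\le1-j+2j/3$, that is, $j\le3g-3$. In particular, $t_{j+1}$ is always defined.

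When the construction stops, $\pi_1(X)\to\pi_1(\Sigma)$ is onto, so $m\ge1$. Since $X$ is connected, $H_1(\Sigma,X;\mathbb Z_2)=0$. By duality $H^1(\Sigma\setminus X;\mathbb Z_2)=0$, so every face of $X$ is a disc.
\end{proof}

From now on, $\ell$ is the final height function. In step $j+1$, every altered height is at least $h-4t>c_j+1$. So the set of vertices of height at most $c_j$ is fixed after step $j$, as are their heights and parents. Note also that $c_{j+1}-M>c_j$.

\subsection{Gaps}

Fix $j$ with $1\le j<m$. Let $G_j$ be the subgraph of $G$ induced by the vertices of height at most $c_j$. Let $Y$ be its spanning subgraph formed by $X_j$ and the parent edges of the vertices of $G_j-V(X_j)$. Put
\[
U_j=\bigl(V(X)\cap V(G_j)\bigr)\setminus V(X_j).
\]
An \emph{exit} is an edge of $X$ with exactly one end in $G_j$. By \eqref{zigzag}, for $k>j$ the vertices of $E_k$ outside $G_j$ are consecutive on $E_k$, and the remaining parts of $E_k$ follow parents. So there are at most $2m\le6g$ exits, and their lower ends are in $U_j$. The parent of a vertex of $U_j$ is in $X$. It follows that a vertex of $G_j-V(X_j)$ is in $U_j$ exactly when it, or one of its descendants in $Y$, is an end of an exit.

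The boundary of a regular neighbourhood of $Y$ consists of disjoint circles. An edge not in $Y$ crosses these circles once near each of its ends in $Y$. The crossing points of the exits divide the circles into arcs, which we call \emph{gaps}. A circle with no exit is a single gap.

\begin{lemma}\label{samegap}
For each edge $e$ of $G_j$ not in $Y$, the two crossing points of $e$ lie in the same gap.
\end{lemma}

\begin{proof}
Since $m\ge2$, Lemma~\ref{stop} gives $g\ge2$. So the universal cover of $\Sigma$ is the plane, and $\pi_1(\Sigma)$ is torsion-free. As $Y$ is connected and contains a non-contractible cycle, every component of its preimage is unbounded.

By (C), $e$ is homotopic to a walk in $Y$. So a lift $\tilde e$ has both ends in one component $\tilde Y$ of the preimage. Hence $\tilde Y+\tilde e$ has a bounded face $R$ whose boundary consists of $\tilde e$ and part of a facial walk of $\tilde Y$. This part corresponds to a route along one of the circles between the two crossing points of $e$. So it suffices to show that no lift of an exit enters $R$. No vertex of $G_j$ has a lift in $R$, since the other components of the preimage of $Y$ are unbounded.

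Suppose that a lift of an exit enters $R$. Then its upper end lies in $R$. Take the least $k$ such that a vertex of $E_k$ has a lift in $R$, and note that $k>j$. The subwalk of $E_k$ outside $G_j$ then lifts into $R$. It contains neither end of $E_k$, because these ends are in $X_{k-1}$. So it is preceded and followed by vertices whose lifts lie on the boundary of $R$, and hence in $\tilde Y$. Thus $E_k$ is homotopic to a walk in $G_j$. As $c_j\le c_{k-1}$, property (C) makes $E_k$ an $X_{k-1}$-trivial walk, contrary to its choice.
\end{proof}

A vertex $v$ of $G_j-V(X_j)$ and its descendants form a tree that is joined to the rest of $Y$ by one edge. One of the circles runs around this tree along an arc $I_v$. The arcs of the children of $v$ are disjoint and lie in the interior of $I_v$. The crossing points near $v$ lie in $I_v$, outside these smaller arcs.

If $v\notin V(X)$, then $I_v$ contains no exit, and we let $\gamma_j(v)$ be the gap containing it.

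Now let $x\in U_j$. Delete from $I_x$ the exits at $x$ and the arcs of those children of $x$ that are in $U_j$. The remaining pieces lie, in order, in gaps $A_0,\dots,A_k$ with $k\ge1$. These gaps are \emph{incident} with $x$. We call $A_0$ and $A_k$, which may coincide, the \emph{outer} gaps of $x$, and the others its \emph{inner} gaps. Each gap incident with $x$ has an end at an exit in $I_x$. The outer gaps of a child of $x$ in $U_j$ are consecutive in the list $A_0,\dots,A_k$.

\begin{lemma}\label{gaps}
The following statements hold.
\begin{enumerate}
\item[(a)] The map $\gamma_j$ is constant on each component of $G_j-V(X)$, and its value is incident with every neighbour of that component in $U_j$. Adjacent vertices of $U_j$ are incident with a common gap.
\item[(b)] There are a graph $D_j$ of treewidth at most $2$ and a map $f_j\colon U_j\to V(D_j\boxtimes K_2)$, injective on each layer, that sends vertices incident with a common gap to equal or adjacent vertices.
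\item[(c)] The set $U_j$ can be partitioned into \emph{early}, \emph{wall} and \emph{late} vertices as follows. Early vertices have height at most $c_j-\Lambda$, and the others have height greater than $c_j-M$. Each layer has at most four wall vertices. An early and a late vertex incident with a common gap differ in height by more than $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is checked one edge at a time. For parent edges it follows from the nesting of the arcs, and for other edges from Lemma~\ref{samegap}.

(b) The vertices of $D_j$ are gaps, added one at a time. Call $x\in U_j$ a \emph{root} if its parent is in $X_j$. Consecutive roots around a circle share an outer gap. For each circle, add the outer gaps $B_0,B_1,\dots$ of its roots in cyclic order, joining $B_i$ to $B_0$ and $B_{i-1}$ for $i\ge1$.

Next process the vertices $x\in U_j$ in order of increasing height. When $x$ is reached, its outer gaps are present, and are equal or adjacent. Reverse its list $A_0,\dots,A_k$ if necessary, so that $A_0$ was added no later than $A_k$. Call $A_0$ the \emph{owner} of $x$. The inner gaps of $x$ lie in the interior of $I_x$, so they are not yet present. Add $A_{k-1},\dots,A_1$ in this order, joining $A_i$ to $A_0$ and $A_{i+1}$. Consecutive gaps in the list are now equal or adjacent, as the children of $x$ require.

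Each gap and its earlier neighbours form a clique of size at most 3, so $D_j$ has treewidth at most 2. This clique contains the owner of every vertex incident with the gap. Finally, a gap owns at most two vertices of each layer, because each of its two ends lies in $I_x$ for at most one vertex $x$ of that layer. Let $f_j(x)$ consist of the owner of $x$ and a bit that distinguishes these two vertices.

(c) Number the exits $1,\dots,n$, circle by circle, starting each circle at an outer gap of a root. For $x\in U_j$, the exits in $I_x$ then form an interval $J_x$ of integers. For $1\le k\le n$, let $k^*$ be the first exit on the circle of $k$, and let
\[
P_k=\{x\in U_j: k\in J_x\text{ or }k^*\in J_x\}.
\]
For other integers $k$, let $P_k=\emptyset$. Each $P_k$ has at most two vertices in each layer.

For $x\in U_j$, put $\kappa(x)=\lfloor(\ell(x)-c_j+M-1)/\Lambda\rfloor$. Call $x$ a wall vertex if $x\in P_{\kappa(x)}\cup P_{\kappa(x)+1}$. Otherwise $J_x$ lies above $\kappa(x)+1$ or below $\kappa(x)$, and we call $x$ early or late respectively. If $\ell(x)\le c_j-M$, then $\kappa(x)\le-1$ and $x$ is early. If $x$ is early, then $\kappa(x)<n\le6g$, so $\ell(x)\le c_j-\Lambda$.

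Suppose that $x$ is early, $y$ is late, and $|\ell(x)-\ell(y)|\le\Lambda$. Then $|\kappa(x)-\kappa(y)|\le1$. Let $k=\max\{\kappa(x),\kappa(y)\}$. We have $\max J_y<k<\min J_x$ and $y\notin P_k$. A gap incident with both $x$ and $y$ would join an exit of $J_y$ to an exit of $J_x$. These exits are not consecutive integers, so they are the first and last exits on the circle of $k$. Then $k^*\in J_y$, a contradiction.
\end{proof}

\subsection{The Colouring}

The \emph{stage} of $x\in V(X)$ is the least $j\ge1$ such that $x\in V(X_j)$, or $j<m$ and $x$ is an early or wall vertex of $U_j$. If $x$ has stage $j$ and is early in $U_j$, call it \emph{ordinary}. Otherwise call it \emph{exceptional}.

Each layer has at most ten exceptional vertices. Indeed, a vertex of $X_j$ of stage $j$ lies on $E_j$ and has height at most $c_j-M$. If $j\ge2$, it is late in $U_{j-1}$ or outside $G_{j-1}$, so its height exceeds $c_{j-1}-M$. By Lemma~\ref{step}, a layer thus has at most six vertices of this kind. The wall vertices of $U_j$ have heights in $(c_j-M,c_j]$. These intervals are disjoint, so a layer has at most four wall vertices.

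We colour $X$ with 42 colours. Ten colours are used on the exceptional vertices, with no colour repeated in a layer. An ordinary vertex $x$ of stage $j$ receives the colour of $f_j(x)$ in a strongly nonrepetitive colouring of $D_j\boxtimes K_2$ with the other 32 colours, which exists by Lemma~\ref{tw}.

Every component $C$ of $G-V(X)$ lies in a face of $X$, which is a disc, so $C^+$ is planar. By (B) and Lemma~\ref{extend}, our colouring extends to a 128-colouring $\phi_1$ of $G$.

There are at most $18g^2$ pairs $(j,A)$ in which $A$ is a gap incident with a vertex of $U_j$. Assign these pairs cyclically to the heights $h$ with $\sigma(h)=0$. Then every pair occurs among any $\Delta$ consecutive heights. \emph{Mark} a vertex $v\notin V(X)$ if its height is assigned a pair $(j,A)$ with $v\in V(G_j)$ and $\gamma_j(v)=A$. Let $\phi_2(v)=4$ if $v$ is marked, and $\phi_2(v)=\sigma(\ell(v))$ otherwise. The colouring $\phi=(\phi_1,\phi_2)$ uses at most $128\cdot5=640$ colours.

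\begin{proof}[Proof of Theorem~\ref{main}]
The sphere is covered by Corollary~\ref{planarbound}. For other surfaces, suppose that $W=v_1,\dots,v_{2k}$ is a $\phi$-repetitive lazy walk with no collision. Since $\phi_2(v)$ determines $\sigma(\ell(v))$, the walk is aligned. By Lemma~\ref{extend}, it meets $X$, and does so at the same positions in both halves. It has no exceptional vertex, as that would give a collision. We use the following consequence of the definition of stage and Lemma~\ref{gaps}(c).
\begin{enumerate}
\item[($*$)] Let $x$ be ordinary of stage $j$, let $y$ be ordinary of stage at least $j$, and let $|\ell(x)-\ell(y)|\le\Lambda$. Then $y\in U_j$. If $x$ and $y$ are incident with a common gap, then $y$ is not late in $U_j$, and so has stage $j$.
\end{enumerate}

We first bound the height of excursions from $X$. Let $Q$ be a subwalk of one half of $W$, read in either direction, that starts at $x\in V(X)$ and does not return to $X$. We claim that all heights on $Q$ are within $\Delta$ of $\ell(x)$.

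If not, stop $Q$ when the difference first equals $\Delta+1$. Let $Q'$ be the corresponding subwalk of the other half, starting at $x'$. By symmetry, assume that the stage $j$ of $x$ is at most that of $x'$. Since $\ell(x)\le c_j-\Lambda$, both walks lie in $G_j$. By Lemma~\ref{gaps}(a), $\gamma_j$ has a constant value $A$ on $Q-x$, and $A$ is incident with $x$. Some vertex of $Q-x$ has a height assigned to $(j,A)$, and is therefore marked. The corresponding vertex of $Q'$ has the same height and is also marked. Hence $\gamma_j=A$ on $Q'-x'$.

By ($*$) and Lemma~\ref{gaps}(a), $x'$ is incident with $A$ and has stage $j$. Now $f_j(x)$ and $f_j(x')$ are equal or adjacent and have the same colour, so they are equal. Since $\ell(x)=\ell(x')$, we obtain the collision $x=x'$. This proves the claim.

Now consider the subwalk of $W$ between two consecutive visits $x,y$ to $X$. Apply the claim from $x$, and also from $y$ if the subwalk crosses the middle of $W$. This shows that its heights differ by at most $4\Delta+1=\Lambda$. Let $j$ be the smaller of the stages of $x$ and $y$. The subwalk lies in $G_j$. By ($*$) and Lemma~\ref{gaps}(a), $x$ and $y$ are incident with a common gap and both have stage $j$.

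So all visits of $W$ to $X$ have the same stage $j$. By Lemma~\ref{gaps}(b), their images under $f_j$ form a repetitive lazy walk in $D_j\boxtimes K_2$. Hence $f_j(v_i)=f_j(v_{i+k})$ for some $i$. These vertices have the same height, so $v_i=v_{i+k}$, a contradiction.
\end{proof}

\section{Polylogarithmic Edge-Width}\label{short}

To prove Theorem~\ref{polylog}, we cover the set $X$ of Theorem~\ref{product} by three families of small clusters. We then colour a neighbourhood of each cluster so that two equally coloured walks entering it must meet. The next lemma does this with separators of logarithmic depth, as in \cite{DFJW}, but reveals only one depth in each layer.

\begin{lemma}\label{sync}
Let $H$ have treewidth at most $k$, and let $Z\subseteq V(H)$ with $|Z|<2^d$. Let $P$ be the path $0,\dots,d$. Then $H\boxtimes P$ has a $(6k+15)$-colouring with the following property. If $(a_i,r_i)_{i=1}^n$ and $(b_i,r_i)_{i=1}^n$ are lazy walks with the same colour sequence, and $r_1=0$, $r_n=d$ and $a_n\in Z$, then $a_i=b_i$ for some $i$.
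\end{lemma}

\begin{proof}
For $C\subseteq V(H)$, let $N(C)$ be the set of neighbours of $C$ outside $C$. We define \emph{cells} recursively, starting with the single cell $V(H)$ of depth 0. For each cell $C$, the set $N(C)$ will have at most $4k+4$ vertices, all with distinct \emph{labels}.

Given $C$, apply Lemma~\ref{separator} in $H$ once to $Z\cap C$ and once to $N(C)$. Let $S_C$ be the set of vertices of $C$ in either separator. Intersecting the two triples of sets with $C$ gives nine cells of the next depth, which we number $1,\dots,9$. There are no edges between them. Each contains at most half of $Z\cap C$, and has at most $2(k+1)+|N(C)|/2\le4k+4$ neighbours, all in $N(C)\cup S_C$. Label $S_C$ so that the labels on $N(C)\cup S_C$ are distinct. In all, $6k+6$ labels suffice.

If $a$ lies in a cell of depth $r$, colour $(a,r)$ by the number of that cell, taking the number 1 at depth 0. Otherwise colour $(a,r)$ by the label of $a$. Numbers and labels are regarded as different colours.

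Cells of depth $d$ avoid $Z$. So there is a least $i$ such that $a_i$ is in no cell of depth $r_i$, and $i>1$. The colours show that $i$ is also the least such index for the second walk. For $j<i$, the vertices $a_j$ and $b_j$ lie in the same cell of depth $r_j$. This follows by induction on $j$, because distinct cells of equal depth are non-adjacent, and the colour identifies the new cell whenever the depth increases.

Let $C$ be the cell of depth $\min\{r_{i-1},r_i\}$ containing $a_{i-1}$ and $b_{i-1}$. Then $a_i$ and $b_i$ lie in $N(C)\cup S_C$ and have the same label. So $a_i=b_i$.
\end{proof}

The \emph{$s$-components} of a set $A\subseteq V(G)$ are the components of the graph on $A$ that joins vertices at distance at most $s$ in $G$. Call $A$ \emph{$(s,D)$-scattered} if each $s$-component has diameter at most $D$ in $G$. We use the fact that planar graphs have Assouad--Nagata dimension at most 2.

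\begin{theorem}[\cite{BBE,JL}]\label{nagata}
There is an integer $a\ge1$ such that, for every $s>0$, the vertex set of every planar graph can be partitioned into three $(s,as)$-scattered sets.
\end{theorem}

Put $b=(6a)^6$. The next proof is the finite union argument of Bell and Dranishnikov \cite{BD}.

\begin{lemma}\label{merge}
Suppose that every ball of radius $D+s$ in $G$ induces a planar graph. Then the union of six $(s,D)$-scattered sets can be partitioned into three $(s/b,s)$-scattered sets.
\end{lemma}

\begin{proof}
Let the sets be $A_1,\dots,A_6$, and let $s_i=s/(6a)^{7-i}$. For each $s$-component of $A_i$, apply Theorem~\ref{nagata} to a ball of radius $D+s$ centred in that component. This ball contains every path of length at most $s$ that starts in the component. So we obtain a partition of $A_i$ into three $(s_i,as_i)$-scattered sets $A_{i,1},A_{i,2},A_{i,3}$.

We show by induction on $i$ that $A_{1,j}\cup\dots\cup A_{i,j}$ is $(s_1,2as_i)$-scattered. This is clear for $i=1$. For $i\ge2$, consider a sequence in this union with consecutive distances at most $s_1$. By induction, its successive members of $A_{i,j}$ are at distance at most $2as_{i-1}+2s_1\le s_i$. So they all lie in one $s_i$-component of $A_{i,j}$. The ends of the sequence are therefore at distance at most $as_i+4as_{i-1}+2s_1\le2as_i$. Finally, $s_1=s/b$ and $2as_6\le s$.
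\end{proof}

\begin{proof}[Proof of Theorem~\ref{polylog}]
For an integer $d\ge2$, put $u=\lceil\log d\rceil$ and $s=(2d+1)b^u$. Since $s$ is bounded by a polynomial in $d$, we can choose $d=O(\log g)$ with $2g(s+1)<2^d$. Let $R=(2d+1)s$. Choose $c$ so that the edge-width is at least $2R+2$. In a ball of radius $R$, the fundamental cycles of a breadth-first tree are contractible. So the ball lifts to the universal cover, and is planar. Take $\ell$ and $X$ from Theorem~\ref{product}.

\emph{Covering $X$.} Divide the layers into blocks of $s$ consecutive layers. The set $A$ of vertices of $X$ in one block has size less than $2^d$. We use ball growing, as in \cite{LS}. Pick $x\in A$. For some $i<d$, the ball of radius $(i+1)s$ about $x$ contains at most twice as many vertices of $A$ as the ball of radius $is$. Keep those in the smaller ball, remove all those in the larger ball from $A$, and repeat until $A$ is empty. The vertices kept form an $(s,2ds)$-scattered set containing at least half of the original set. So $d$ such sets cover the vertices of $X$ in the block.

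Distinct blocks of equal parity are more than $s$ apart. Hence $X$ is a union of $2d\le3\cdot2^u$ sets that are $(s,2ds)$-scattered. Pad this family with empty sets, and halve it $u$ times using Lemma~\ref{merge}. This partitions $X$ into three $(2d+1,s)$-scattered sets.

\emph{Colouring around one set.} Let $X'$ be one of the three sets, and call its $(2d+1)$-components \emph{clusters}. We construct a colouring with a bounded number of colours in which every aligned repetitive lazy walk that meets $X'$ has a collision.

The layers that meet a cluster $K$ contain at most $2g(s+1)<2^d$ vertices of $X$. So $|K|<2^d$. Also, we can greedily give each cluster a name $\iota(K)$, from a set $I$ with $|I|<2^d$, so that clusters meeting a common layer have different names.

Let $B_K$ be the set of vertices within distance $d$ of $K$. These sets are pairwise disjoint and non-adjacent, and they induce planar graphs. By Theorem~\ref{product}, regard $G[B_K]$ as a subgraph of $H_K\boxtimes P_K$, where $P_K$ is a path on consecutive integers. Write $v=(\alpha(v),\beta(v))$ for $v\in B_K$. Let $\rho(v)=\max\{0,d-\dist(v,X')\}$. The colour of $v\in B_K$ records:
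\begin{itemize}
\item $\rho(v)\bmod3$, $\beta(v)\bmod3$, and whether $\rho(v)=d$;
\item its colour in a strongly nonrepetitive 512-colouring of $G[B_K]$;
\item the colours of $(\iota(K),\rho(v))$, $(\beta(v),\rho(v))$ and $(\alpha(v),\rho(v))$ given by Lemma~\ref{sync}, applied respectively to the edgeless graph on $I$ with $Z=I$, to $P_K$ with $Z=\beta(K)$, and to $H_K$ with $Z=\alpha(K)$.
\end{itemize}
All other vertices receive one further colour.

Let $v_1,\dots,v_{2k}$ be an aligned repetitive lazy walk that meets $X'$. Then $v_q\in K$ and $v_{q+k}\in K'$ for some $q\le k$ and some clusters $K,K'$. The residues of $\rho$ modulo 3 determine its increments, so $\rho(v_i)=\rho(v_{i+k})$ for all $i\le k$. If $\rho$ is positive throughout, then the walk lies in $B_K$ and has a collision.

Otherwise, take $p\le k$ nearest to $q$ with $\rho(v_p)=0$. The subwalks from $v_p$ to $v_q$ and from $v_{p+k}$ to $v_{q+k}$ lie in $B_K$ and $B_{K'}$ respectively. We apply Lemma~\ref{sync} to them three times. First, $\iota(K)=\iota(K')$. Since $\ell(v_q)=\ell(v_{q+k})$, this gives $K=K'$. Second, the two subwalks have the same value of $\beta$ at some step. By the residues modulo 3, they then do so at every step. Third, they have the same value of $\alpha$ at some step. That step is a collision.

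\emph{The final colouring.} Take the product of these three colourings, the colouring $\sigma(\ell(v))$, and a strongly nonrepetitive 512-colouring of $G-X$ extended arbitrarily to $X$. Every repetitive lazy walk is aligned, and has a collision whether or not it meets $X$. The number of colours is an absolute constant, and we take $c$ at least this large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{deletion}]
Let $w$ be the edge-width required by Theorem~\ref{main} or Theorem~\ref{polylog}. While some non-contractible cycle has length less than $w$, delete its vertices, cut the surface along it, and cap the holes. This either lowers the Euler genus, or splits the surface into two surfaces of positive Euler genus with the same total \cite{MT}. So at most $2g-1$ cycles are deleted. Now apply the theorem on each remaining surface.
\end{proof}

\end{document}
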